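# Hidden band inversion in junctions of two semiconductors with intersecting dispersion curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** – The interface states of a junction of two semiconductors without band inversion are shown to be the Dirac-cone states of a band-inverted junction, to which the two-band equation is exactly equivalent at fixed energy. The equivalence holds for any three-dimensional composition profile, provided the band parameters are linear in the composition. For a flat junction of any grading, the interface dispersion is the envelope of the bulk dispersions of the intermediate alloys. This yields a necessary and sufficient existence criterion, which can be met even if the bulk curves do not intersect. For an extended interface that is uniform along one axis, the spectrum is independent of the cross-section, and steps and bends do not reflect the interface states at any angle of incidence. For doubly periodic interfaces with independent parameter profiles, existence is proved under a sharp integral condition, in both the two-band and the eight-band Kane model.

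&nbsp;

The states bound to a contact of two semiconductors with mutually inverted bands [1] have become the prototype of topological boundary states. They derive from the zero mode of a Dirac equation whose mass changes sign [2], and therefore survive any smoothing of the contact [3,4].

Interface states (IS) also occur without band inversion. Kolesnikov, Lipperheide, Silin and Wille [5] found them in a flat abrupt junction of two materials with different interband velocities, near an intersection of the bulk dispersion curves, and regarded the intersection as necessary. For graded junctions they gave a thin-layer argument and numerical evidence, up to widths of about one decay length. Related states were subsequently obtained in a one-band model [6], in a tight-binding model [7], and in graphene [8]. All these results concern flat interfaces, and a recent general study of Dirac interfaces lists the states as nontopological [9].

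In this Letter, we show that the IS of Ref. [5] are caused by a hidden band inversion. This allows us to treat exactly junctions of arbitrary width, band offset and cross-section. We then prove that the states persist at interfaces corrugated in both directions, and beyond the two-band model.

The two-band Hamiltonian is ($\hbar=1$)

$$H=\sqrt v\,\boldsymbol\alpha\cdot\mathbf p\,\sqrt v+\beta\Delta+\varphi . \tag{1}$$

Here $\boldsymbol\alpha$ and $\beta$ are the Dirac matrices in the standard representation. The half-gap $\Delta>0$, the work function $\varphi$ and the interband velocity $v>0$ depend on $\mathbf r$. The spinor $F=\sqrt v\,\Psi$ is required to have a square-integrable gradient, which at an abrupt contact is the matching condition of Ref. [5]. We have $H-\epsilon=\sqrt v\,T\sqrt v$, where

$$T=\begin{pmatrix}-b&\boldsymbol\sigma\cdot\mathbf p\\ \boldsymbol\sigma\cdot\mathbf p&-a\end{pmatrix},\qquad a=\frac{\epsilon-\varphi+\Delta}{v},\qquad b=\frac{\epsilon-\varphi-\Delta}{v}. \tag{2}$$

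Thus $\epsilon$ lies outside the spectrum of $H$ exactly when $T$ has a bounded inverse. In a homogeneous material, $ab$ is the squared wave number at energy $\epsilon$.

We first consider structures made of two semiconductors, $i=1,2$, and their alloys,

$$X(\mathbf r)=X_1+s(\mathbf r)X',\qquad X=\Delta,\ \varphi,\ v . \tag{3}$$

A prime always denotes the difference $X'=X_2-X_1$, and $\varphi_1=0$, $\varphi_2=-V$. The composition $0\le s(\mathbf r)\le1$ is arbitrary and need not be continuous or monotonic. An abrupt interface of any shape is the case in which $s$ takes only the values 0 and 1, and Eq. (3) is then no assumption at all. Since $va$ and $vb$ are linear in $s$,

$$a=a_1+ta',\qquad b=b_1+tb',\qquad t=sv_2/v\in[0,1]. \tag{4}$$

At fixed energy, the alloys therefore fill a straight segment in the $(a,b)$-plane.

The product $ab$ is quadratic in $t$. Its slope is positive at $t=0$ and negative at $t=1$ if and only if

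$$a_1b_2+a_2b_1>2\max\{a_1b_1,\,a_2b_2\}. \tag{5}$$

If (5) fails, $ab$ attains its maximum in one of the pure materials. If (5) holds, then $a'b'<0$, and the maximum lies at an interior point $t_*$, where $a'b_*+a_*b'=0$. The values $a_*$ and $b_*$ cannot both vanish, because $a-b=2\Delta/v$. Hence they are nonzero and have the same sign, and we may define

$$\rho=\sqrt{a_*/b_*},\qquad K=a_*/\rho=\rho b_*,\qquad \mu(\mathbf r)=a'\,[t(\mathbf r)-t_*]/\rho . \tag{6}$$

Since $\rho b'=-a'/\rho$, Eq. (4) becomes $a/\rho=K+\mu$ and $\rho b=K-\mu$. With the constant matrix $S=\mathrm{diag}(\rho^{1/2},\rho^{-1/2})$ we obtain $STS=\boldsymbol\alpha\cdot\mathbf p+\beta\mu-K$. Consequently, $\Psi=v^{-1/2}S\Phi$ solves $H\Psi=\epsilon\Psi$ if and only if

$$[\boldsymbol\alpha\cdot\mathbf p+\beta\mu(\mathbf r)]\,\Phi=K\Phi . \tag{7}$$

This is a Dirac equation with unit velocity and no potential. Its mass has opposite signs in the two materials, and

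$$K^2=\max_t\,ab=\frac{(a_1b_2-a_2b_1)^2}{-4a'b'},\qquad |\mu_i|=\kappa_i\equiv(K^2-a_ib_i)^{1/2}. \tag{8}$$

We have thus found that *at every energy satisfying (5), a non-inverted structure of arbitrary three-dimensional shape is exactly equivalent to a band-inverted structure of the same shape.* The derivation is unchanged if $\mathbf p$ includes a vector potential. Constant spinor transformations that remove a potential proportional to the mass are familiar from flat inverted junctions with uniform $v$ [3,4]. The new point is that such a transformation also absorbs the velocity mismatch, in any geometry, and produces an inversion that is absent from (1).

Condition (5) covers the situation of Ref. [5]. Let two like bands intersect at $(k_c,\epsilon_c)$ with $k_c>0$. Then $a_1b_1=a_2b_2=k_c^2$ and $a_1a_2>0$, and the left side of (5) equals $k_c^2(a_1/a_2+a_2/a_1)$. This exceeds $2k_c^2$ unless $a'=b'=0$, which would require $D\equiv\Delta_2v_1-\Delta_1v_2=0$. For a flat abrupt junction with $V=0$, the intersection can also be viewed as a phase step of the complex mass $\Delta+ivk_c$; modes bound to such steps are studied in Ref. [10].

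We now take a flat junction, with any profile $s(z)$ tending to 0 and 1 for $z\to\mp\infty$, and put $\eta=\mathrm{sgn}\,\mu_2$. Equation (7) has the localized solution [1,2]

$$\Phi=\chi\,\exp\Big(i\mathbf k_\perp\cdot\mathbf r-\eta\int_0^z\mu\,dz\Big),\qquad i\beta\alpha_z\chi=-\eta\chi,\qquad \boldsymbol\alpha\cdot\mathbf k_\perp\,\chi=K\chi , \tag{9}$$

whenever $k\equiv|\mathbf k_\perp|=|K|$. The two matrices acting on $\chi$ commute, and they and their product are traceless, so $\chi$ exists and is unique up to a factor.

To express this result at fixed $k>0$, we introduce the alloy bands $\epsilon^{(\pm)}(s,k)=\varphi\pm(\Delta^2+v^2k^2)^{1/2}$ and their envelopes

$$E_+(k)=\min_{0\le s\le1}\epsilon^{(+)}(s,k),\qquad E_-(k)=\max_{0\le s\le1}\epsilon^{(-)}(s,k). \tag{10}$$

The square root is convex in $s$, strictly so if $D\ne0$, and linear if $D=0$. Comparing slopes at $s=0$ and $s=1$, we see that $E_\pm$ is attained only in an intermediate alloy if and only if

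$$G_1(k)<\pm V<G_2(k),\qquad G_i=\frac{\Delta_i\Delta'+k^2v_iv'}{(\Delta_i^2+k^2v_i^2)^{1/2}} . \tag{11}$$

Now $ab-k^2=(\epsilon-\epsilon^{(+)})(\epsilon-\epsilon^{(-)})/v^2$. If (11) holds and $\epsilon=E_\pm(k)$, the quadratic $ab$ therefore has a strict local maximum $k^2$ at that alloy. Hence (5) holds with $K^2=k^2$, and (9) is an IS of energy $E_\pm(k)$. Carrying out the extremization gives

$$E_\pm(k)=\frac{V(\Delta_1\Delta'+k^2v_1v')\pm k|D|\,(\Delta'^2+k^2v'^2-V^2)^{1/2}}{\Delta'^2+k^2v'^2}. \tag{12}$$

This is the dispersion found in Ref. [5] for the abrupt contact. It is now seen to be exact for every profile (3), however wide.

No state lies deeper in the gap. We prove this exclusion rule, which is of the Saxon–Hutner type [11], for any profile $s(x,z)$ with conserved momentum $p_y=k>0$. The flat junction is included by setting $p_x=0$. Let $E_-<\epsilon<E_+$, so that $ab<k^2$ on the whole segment (4). The region $ab\ge k^2$ consists of two closed convex parts, and the segment is strictly separated from each by a tangent to the hyperbola $ab=k^2$. In other words, there are constants $r_\pm>0$ and $c>0$ such that

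$$\pm(a/r_\pm+r_\pm b)\le2k-c \tag{13}$$

throughout the structure. Any spinor can be written uniquely as $F=F_++F_-$, where $F_\pm=(r_\pm^{1/2}\xi_\pm,\ \pm r_\pm^{-1/2}\sigma_y\xi_\pm)$ with two-component functions $\xi_\pm$. Because $\{\boldsymbol\sigma\cdot\mathbf p,\sigma_y\}=2k$, all derivatives cancel in

$$\pm\langle F_\pm,TF_\pm\rangle=\int[2k\mp(a/r_\pm+r_\pm b)]\,|\xi_\pm|^2\ \ge\ c\,\|\xi_\pm\|^2 . \tag{14}$$

The mixed terms in $\langle F_+-F_-,TF\rangle$ are purely imaginary, so its real part is at least $c(\|\xi_+\|^2+\|\xi_-\|^2)$. By the Schwarz inequality, $\|TF\|/\|F\|$ has a positive lower bound. The self-adjoint operator $T$ is thus invertible, as claimed.

It follows that *a flat junction of any grading has an electron-like (hole-like) state outside the bulk continua if and only if (11) holds with the upper (lower) sign, and the deepest such state has the energy $E_+$ ($E_-$).* For the parameters of Ref. [5] ($\Delta_1=240$ meV, $\Delta_2=300$ meV, $v_1=2v_2$) and $V=0$, the bulk curves cross at $\epsilon_c=317.5$ meV, while $E_+(k_c)=311.8$ meV. The binding energy is 5.7 meV at every width.

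An intersection is sufficient for (11) when $D\neq0$, by strict convexity. Its necessity, which Ref. [5] demonstrates for $V=0$, does not extend to $V\ne0$. Take the type-I junction $\Delta_2=8\Delta_1$, $v_2=2v_1$, $V=6\Delta_1$, in units $\Delta_1=v_1=1$. The conduction bands differ by $(64+4k^2)^{1/2}-(1+k^2)^{1/2}-6$. This is smallest at $k=2$, where it equals $3\sqrt5-6>0$, and the valence bands are farther apart still. No curves intersect. Nevertheless, at $k=2$ we have $G_1=11/\sqrt5<6<16/\sqrt5=G_2$. There is an IS at $E_+=(66+12\sqrt{17})/53\approx2.18$, below the bulk threshold $\sqrt5\approx2.24$.

Wide junctions carry further branches, the images under (7) of the massive states of Ref. [4]. For instance, at $\epsilon=\epsilon_c$ we have $t_*=1/2$ and $\kappa_1=\kappa_2=\kappa$. For $t=[1+\tanh(z/d)]/2$, the square of (7) is a Pöschl–Teller equation, with bound states at $k^2=k_c^2+(\kappa-n/d)^2$ for integers $0\le n<\kappa d$.

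We turn to interfaces that are not flat. Let $s=s(x,z)$ and $p_y=k>0$, and let (5) hold. The matrix $\Lambda=-i\alpha_x\alpha_z\beta$ has eigenvalues $\pm1$. It commutes with $\alpha_x$, $\alpha_z$, $\beta$ and anticommutes with $\alpha_y$. On the subspace $\Lambda=1$, the first three matrices act as Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Writing $\Phi=\Phi_1+\alpha_y\Phi_2$ with $\Phi_{1,2}$ in this subspace, we obtain from (7)

$$h\begin{pmatrix}\Phi_1\\ \Phi_2\end{pmatrix}=\begin{pmatrix}K&-k\\ k&-K\end{pmatrix}\begin{pmatrix}\Phi_1\\ \Phi_2\end{pmatrix},\qquad h=\sigma_1p_x+\sigma_2p_z+\sigma_3\,\mu(x,z). \tag{15}$$

The constant matrix has eigenvalues $\pm q$, where $q=(K^2-k^2)^{1/2}$, and eigenvectors $(k,K\mp q)$. For $k<|K|$, the substitution $(\Phi_1,\Phi_2)=\sum_\pm(k,K\mp q)\,u_\pm$ therefore decouples the problem into

$$h\,u_+=q\,u_+,\qquad h\,u_-=-q\,u_- . \tag{16}$$

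Each of these is the equation of a two-dimensional Dirac particle at a mass domain wall.

Assume only that each pure material contains arbitrarily large discs of the $(x,z)$-plane. Then every real $q$ belongs to the spectrum of $h$. The lattice analogue of this statement is due to Drouot and Zhu [12]. We give a direct proof for $h$ by the spectral localizer method [13].

Suppose that $q$ lies at a distance $g>0$ from the spectrum. Plane waves cut off to the large discs show that the spectrum contains both bulk spectra, so $g\le\kappa_i-|q|$. Let $h_m$ denote $h$ with $\mu$ replaced by $m$, and let $\tau_j$ be a second set of Pauli matrices. For a point $\mathbf c$ of the plane and $0<w<g^2/4$, define

$$L(m,q,\mathbf c)=\tau_3(h_m-q)+w\,[(x-c_x)\tau_1+(z-c_z)\tau_2]. \tag{17}$$

The two terms have the anticommutator $w(\tau_2\sigma_1-\tau_1\sigma_2)$, of norm $2w$. Hence

$$\|LU\|^2\ge\tfrac12\Big(\|(h_m-q)U\|+w\big\||\mathbf r-\mathbf c|\,U\big\|\Big)^2-2w\|U\|^2 . \tag{18}$$

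Choose discs of radius $(\kappa_1+\kappa_2)/w$ in the two materials, with centers $\mathbf c_1$ and $\mathbf c_2$. Join the following arguments of $L$ by straight segments:

$$(\mu_1,0,\mathbf c_1)\to(\mu_1,q,\mathbf c_1)\to(\mu,q,\mathbf c_1)\to(\mu,q,\mathbf c_2)\to(\mu_2,q,\mathbf c_2)\to(\mu_2,0,\mathbf c_1). \tag{19}$$

On the first, third and fifth segments, the first norm in the bracket of (18) is at least $g\|U\|$. On the other two, $|m-\mu_i|\le w|\mathbf r-\mathbf c_i|$, so the whole bracket is at least $\|(h_{\mu_i}-q)U\|\ge g\|U\|$. Thus $\|LU\|^2\ge(g^2/2-2w)\|U\|^2$, and no eigenvalue of $L$ crosses zero along (19).

The same end points are joined by the operators $L_0+m\tau_3\sigma_3$, where $L_0=L(0,0,\mathbf c_1)$ and the constant $m$ runs from $\mu_1$ to $\mu_2$. The square $L_0^2=p^2+w^2|\mathbf r-\mathbf c_1|^2+w(\tau_2\sigma_1-\tau_1\sigma_2)$ is an oscillator Hamiltonian. It has discrete spectrum and a single zero mode, for which $\tau_3\sigma_3=-1$ (cf. [14]). Since $\tau_3\sigma_3$ anticommutes with $L_0$, the square of $L_0+m\tau_3\sigma_3$ is $L_0^2+m^2$. Exactly one eigenvalue, namely $-m$, therefore crosses zero on this path. But all the operators (17) are bounded perturbations of $L_0$, so their ordered eigenvalues can be labeled continuously on the whole convex family. The net number of crossings then depends only on the end points. This contradiction proves the assertion.

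Now let $\epsilon\ge E_+(k)$ or $\epsilon\le E_-(k)$, which means that $\max_t ab\ge k^2$. If (5) fails, $\epsilon$ lies in the bulk spectrum of a pure material, and cut-off plane waves place it in the spectrum of $H$. If (5) holds, $q$ is real. Multiplying approximate eigenfunctions of $h$ by the vector $(k,K-q)$ then gives approximate solutions of (15), also for $q=0$, so $T$ has no bounded inverse. Together with the exclusion rule, this yields

$$\mathrm{spec}\,H\big|_{p_y=k}=(-\infty,E_-(k)]\ \cup\ [E_+(k),\infty). \tag{20}$$

*Whatever its cross-section and grading, the junction has exactly the spectrum of all the intermediate alloys taken together.* This is true even for an abrupt junction, which contains none of these alloys. In particular, no corrugation uniform along $y$, whether periodic or random, can shift the bottom of the interface band or open a gap in it.

The decoupling (16) also governs transport. Let two flat parts of the interface be joined through a bounded region of the $(x,z)$-plane containing arbitrary steps, bends or composition fluctuations. For $0<k<|K|$, each flat part carries two states (9), with wave numbers $\pm q$ across the step direction. The zero-mode branch of a straight wall obeys $hu=-\eta p_xu$, so each of Eqs. (16) contains just one of these two states. Since $S\boldsymbol\alpha S=\boldsymbol\alpha$, the current $v\Psi^\dagger\boldsymbol\alpha\Psi$ has the $x$- and $z$-components

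$$j_n=\Phi_1^\dagger\sigma_n\Phi_1-\Phi_2^\dagger\sigma_n\Phi_2=2q\,\big[(K-q)\,u_+^\dagger\sigma_nu_+-(K+q)\,u_-^\dagger\sigma_nu_-\big],\qquad n=1,2 . \tag{21}$$

By (16), the two contributions are conserved separately. In a scattering state, the incident IS belongs to one equation and the reflected IS to the other. The latter equation has no incoming wave, so it carries no outgoing flux. Hence *the amplitude for reflection into the state (9) vanishes at every angle of incidence.* Time-reversal symmetry alone would guarantee this only at normal incidence.

If $q<\min\kappa_i$ and the flat parts have no open massive branch, as is the case when they are abrupt, the transmitted IS is the only remaining channel. The transmission is then complete. At $\epsilon_c$ the condition on $q$ reads $\sin\vartheta<|a_1-a_2|/|a_1+a_2|$, where $\vartheta$ is the angle between the wave vector and the step. For the parameters of Ref. [5] used above, this means $\vartheta<22^\circ$. At larger angles, flux can be lost to the bulk. Reflectionless solutions for a bent two-dimensional wall with $\kappa_1=\kappa_2$ are constructed rigorously in Ref. [15], and the absence of reflection at a step on a topological insulator was found in Ref. [16]. Equation (7) brings these phenomena to non-inverted materials.

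Finally, we give up both Eq. (3) and the invariance along $y$. Let $\Delta$, $\varphi$ and $v$ be independent bounded functions, with $1/v$ bounded, that are periodic in $x$ and $y$ and take their bulk values for $|z|>\ell$. We assume that a neighborhood of some energy $\epsilon_0$ lies in the local gap everywhere. Let the bulk conduction bands intersect at $(k_c,\epsilon_c)$, and let $\mathbf k$ be a vector of length $k_c$ in the first Brillouin zone of the interface. For $\epsilon\ge\epsilon_0$ we have $a>0$. Eliminating the lower component of $F$ leaves, for the upper component $f$, the operator with the quadratic form

$$Q_\epsilon[f]=\int\Big[A|\nabla f|^2+B\big(|\boldsymbol\sigma\cdot\nabla f|^2-|\nabla f|^2\big)-b|f|^2\Big],\qquad A=B=1/a . \tag{22}$$

Here $f$ has the Bloch vector $\mathbf k$, and integrals are taken per unit area of the $(x,y)$-plane. Since $\int|\boldsymbol\sigma\cdot\nabla f|^2=\int|\nabla f|^2$, the gradient terms are bounded above and below by positive multiples of $\int|\nabla f|^2$. The bottom $\nu(\epsilon)$ of the spectrum of $Q_\epsilon$ is therefore continuous in $\epsilon$. It is positive at $\epsilon_0$, where $b<0$.

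At $\epsilon_c$ we use the trial function $f=e^{i\mathbf k\cdot\mathbf r}\zeta(z)\,\xi$. We take $\zeta=1$ for $|z|\le\ell$ and $\zeta=e^{-\gamma(|z|-\ell)}$ otherwise, and a unit spinor $\xi$ with $i\sigma_z(\boldsymbol\sigma\cdot\mathbf k)\xi=\lambda k_c\xi$, $\lambda=\pm1$. The factor multiplying $B$ in (22) is then $\lambda k_c\,\partial_z\zeta^2$. Since $Ak_c^2-b=0$ in both bulk materials,

$$Q_{\epsilon_c}[f]=W+\lambda k_c(B_1-B_2)+\tfrac12\gamma(A_1+A_2),\qquad W=\int_{|z|<\ell}(Ak_c^2-b), \tag{23}$$

with all coefficients evaluated at $\epsilon_c$. This is negative for one sign of $\lambda$ and small $\gamma$ if

$$W<k_c\,|B_1-B_2| . \tag{24}$$

In that case $\nu(\epsilon)=0$ at some $\epsilon$ between $\epsilon_0$ and $\epsilon_c$. The essential spectrum of $Q_\epsilon$ is determined by the two half-spaces. It begins at $\min_i(A_ik_c^2-b_i)$, which is positive for $\epsilon<\epsilon_c$. Zero is thus a discrete eigenvalue, and restoring the lower component gives an eigenstate of $H$. Hence *every doubly periodic interface satisfying (24) binds a state with Bloch vector $\mathbf k$ below both bulk bands.*

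The integrand of $W$ is nonpositive wherever the local conduction band at $k_c$ does not exceed $\epsilon_c$. By convexity, this holds for the alloys (3), and it remains true if the conduction band bows downward. For such materials with $D\ne0$, (24) is satisfied for every shape and amplitude of the corrugation.

The constant in (24) cannot be increased. To see this, take a flat abrupt junction and raise the conduction-band edge in the layer $-d<z<0$ so that $Ak_c^2-b=W/d$ there, with $A$ and $B$ unchanged. For each $\lambda$, the form $Q_{\epsilon_c}$ is then a sum of nonnegative terms and $\lambda k_c(B_1-B_2)|f(0)|^2$. The layer alone contributes at least $(A_1W/d)^{1/2}\tanh[(Wd/A_1)^{1/2}]\,|f(0)|^2$, which tends to $W|f(0)|^2$ as $d\to0$. For any $W>k_c|B_1-B_2|$, a thin enough layer thus makes $Q_{\epsilon_c}$ nonnegative. Since $Q_\epsilon$ decreases strictly with $\epsilon$, no state remains between $\epsilon_0$ and $\epsilon_c$.

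The same proof applies to the eight-band Kane model [17] without free-electron and remote-band terms, with its interband velocity $v$ ordered as in (1). Let $E_6$, $E_8$ and $E_7$ be the local conduction, valence and split-off band edges. The two nonnegative quantities $|\nabla f|^2-\frac13|\boldsymbol\sigma\cdot\nabla f|^2$ and $\frac13|\boldsymbol\sigma\cdot\nabla f|^2$ now enter $Q_\epsilon$ with the weights $v/(\epsilon-E_8)$ and $v/(\epsilon-E_7)$. This is again the form (22), with

$$A=\frac v3\Big(\frac2{\epsilon-E_8}+\frac1{\epsilon-E_7}\Big),\qquad B=\frac v3\Big(\frac1{\epsilon-E_7}-\frac1{\epsilon-E_8}\Big),\qquad b=\frac{\epsilon-E_6}{v}, \tag{25}$$

so the criterion (24) is unchanged. For linearly interpolated parameters, the conduction band is the largest eigenvalue of a matrix linear in $s$. It is therefore convex in $s$, and $W\le0$. Under the assumptions made above, an intersection then produces an IS whenever the spin-orbit coefficients $B_1$ and $B_2$ differ.

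The physical content of these results is as follows. At a given energy, the alloy with the largest bulk wave number plays the role of the gapless composition in an inverted alloy series. If it lies between the two constituents, they act as mutually inverted materials, and their contact carries a Dirac cone. The cone is seen only where (5) holds, and it appears curved because $K$ depends nonlinearly on $\epsilon$.

The resulting protection has limits. Corrections $\delta\Delta$ and $\delta\varphi$ that do not follow the composition can couple the two equations (16), although they displace the spectrum (20) by at most $\sup(|\delta\Delta|+|\delta\varphi|)$. Irregular roughness in both directions can scatter the IS into bulk states of the same energy. An anisotropy common to both materials is removed by a linear change of coordinates, but we have not treated differing anisotropies.

In summary, we have mapped a non-inverted two-band heterostructure of arbitrary shape exactly onto a band-inverted one. For flat junctions of any grading, the mapping gives the interface dispersion and a necessary and sufficient existence condition, which is weaker than the intersection of the bulk curves. For extended interfaces uniform along one axis, it determines the entire spectrum and shows that the interface states are not reflected. At an intersection, the states also exist on doubly periodic interfaces satisfying (24), in both the two-band and the Kane model.

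<center>***</center>

[1] B. A. Volkov and O. A. Pankratov, JETP Lett. **42**, 178 (1985).

[2] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).

[3] O. A. Pankratov, S. V. Pakhomov and B. A. Volkov, Solid State Commun. **61**, 93 (1987); B. A. Volkov, B. G. Idlis and M. Sh. Usmanov, Phys. Usp. **38**, 761 (1995).

[4] S. Tchoumakov *et al.*, Phys. Rev. B **96**, 201302 (2017); arXiv:1704.08954.

[5] A. V. Kolesnikov, R. Lipperheide, A. P. Silin and U. Wille, Europhys. Lett. **43**, 331 (1998); arXiv:cond-mat/9806135.

[6] A. V. Kolesnikov and A. P. Silin, Phys. Rev. B **59**, 7596 (1999); arXiv:cond-mat/9810342.

[7] A. V. Kolesnikov, R. Lipperheide and U. Wille, Phys. Rev. B **63**, 205322 (2001); arXiv:cond-mat/0102128.

[8] P. V. Ratnikov and A. P. Silin, Phys. Solid State **52**, 1763 (2010).

[9] G. Domaine, M. M. Hirschmann and A. P. Schnyder, *Engineering Dirac interface states*, arXiv:2608.24006.

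[10] B. Zhu *et al.*, *Dirac branch-cut modes with relativistic transport*, arXiv:2603.28127.

[11] D. S. Saxon and R. A. Hutner, Philips Res. Rep. **4**, 81 (1949).

[12] A. Drouot and X. Zhu, *Topological edge spectrum along curved interfaces*, arXiv:2311.00918.

[13] T. A. Loring and H. Schulz-Baldes, J. Noncommut. Geom. **14**, 1 (2020); for its use at interfaces, see T. Stoiber, arXiv:2410.22214.

[14] R. Jackiw and P. Rossi, Nucl. Phys. B **190**, 681 (1981).

[15] A. Drouot, *Reflectionless edge states in Dirac models of topological insulators*, arXiv:2609.16949.

[16] Y. Takane and K.-I. Imura, *Dirac electrons on a sharply edged surface of topological insulators*, arXiv:1208.1571.

[17] E. O. Kane, J. Phys. Chem. Solids **1**, 249 (1957); R. Winkler, *Spin-Orbit Coupling Effects in Two-Dimensional Electron and Hole Systems* (Springer, Berlin, 2003).
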